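\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On a telescoping proof of the Dieker--Yakir representation\\ of Pickands' constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieker and Yakir expressed Pickands' constant as the expected ratio of a supremum to an integral. This note gives a short proof of their theorem for every Hurst index. We show that both sides equal the expected amount by which the supremum over the future drops in one unit of time. The proof needs no uniform integrability estimate, no truncation or discretization of paths, and no theory of max-stable processes.
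\end{abstract}

\section{Introduction}

Asymptotic formulas for high exceedances of Gaussian processes commonly contain a factor known as Pickands' constant (Pickands \cite{Pic}, Piterbarg \cite{Pit}). It is defined as a limit over a growing time horizon. Dieker and Yakir \cite{DY} proved that this limit is a single expected value, which made reliable simulation possible. The purpose of this note is to simplify the proof of their theorem.

The earlier proofs known to us follow two routes. Dieker and Yakir \cite{DY} write the prelimit as an average of expected ratios over finite windows. They then prove that these ratios are uniformly integrable, using a mesh approximation and a series of Borell bounds. D\k{e}bicki \textit{et al.} \cite{DEH} extend this argument to other Gaussian processes and to L\'evy processes. D\k{e}bicki and Hashorva \cite{DH20} avoid the Gaussian estimates. They pass to a mixed moving maxima representation of an associated max-stable process and adapt an approximation argument of Samorodnitsky \cite{Sam}. Versions of the formula for random fields and tail measures appear in D\k{e}bicki \textit{et al.} \cite{DHM}, Soulier \cite{Sou}, Last \cite{Las} and Hashorva \cite{Has}. It is also discussed in the recent account \cite{Rec}, of which we have seen only excerpts.

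Our approach is borrowed from time series. In discrete time, the candidate extremal index is the expected difference between a supremum over $k\ge0$ and a supremum over $k\ge1$ (Basrak and Segers \cite{BS}), and telescoping sums connect this expression with others (Planini\'c and Soulier \cite{PS}). D\k{e}bicki and Hashorva \cite{DH17} give the corresponding formula for Pickands' constant on a grid. Soulier \cite{Sou} remarks that telescoping is unavailable in continuous time, and asks for a formula involving only the forward process. Our observation is that, in the present setting, telescoping does work in continuous time: one moves the starting point by a fixed step and leaves the suprema continuous. We combine this with the change of measure of Dieker and Yakir, which we prove again.

Fix $\alpha\in(0,2]$, and let $\{B_t:t\in\R\}$ be a fractional Brownian motion, that is, a centered Gaussian process with continuous paths and
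\[
\Cov(B_s,B_t)=\tfrac12\bigl(|s|^\alpha+|t|^\alpha-|t-s|^\alpha\bigr).
\]
Put $Z_t=\sqrt2B_t-|t|^\alpha$ and $X_t=\e^{Z_t}$, so that $X_0=1$. Pickands' constant is
\begin{equation}\label{eq:def}
\mathcal H_\alpha=\lim_{T\to\infty}\frac{h(T)}{T},
\qquad\text{where } h(T)=\E\Bigl[\sup_{0\le t\le T}X_t\Bigr].
\end{equation}

\begin{theorem}[Dieker and Yakir]\label{thm}
The limit in \eqref{eq:def} exists, and
\[
\mathcal H_\alpha=\E\biggl[\frac{\sup_{t\in\R}\e^{Z_t}}{\int_{-\infty}^{\infty}\e^{Z_t}\dd t}\biggr]\in(0,\infty).
\]
\end{theorem}

The proof compares each side with a third quantity. Writing
\[
M=\sup_{t\in\R}X_t,\qquad S=\int_\R X_t\dd t,\qquad R_t=\sup_{s\ge t}X_s,
\]
we show that
\[
\mathcal H_\alpha=\E[R_0-R_1]=\E[M/S].
\]

Section~\ref{sec:rep} proves these two equalities. Appendix~\ref{app} verifies two standard facts which ensure that $h(T)$, $M$ and $S$ are finite. Beyond basic measure theory, the only result we quote is Fernique's theorem, and it serves only to show that $h(T)<\infty$.

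\section{Representations}\label{sec:rep}

This section derives Theorem~\ref{thm} from one lemma, applied twice. The two standard facts are
\begin{gather}
h(T)<\infty\quad\text{for every }T\ge0,\label{eq:finite}\\
Z_t/|t|^\alpha\to-1\quad\text{almost surely as }|t|\to\infty.\label{eq:decay}
\end{gather}
By \eqref{eq:decay}, we may regard $X$ as a random element of the space $\mathcal C$ of continuous, integrable functions $x:\R\to(0,\infty)$ that vanish at $\pm\infty$, with the $\sigma$-field generated by the coordinates. In particular, $M$ and $S$ lie in $(0,\infty)$, and $R_t$ is nonincreasing in $t$, with limits $M$ at $-\infty$ and $0$ at $+\infty$.

Define the shift $\tau_t$ on $\mathcal C$ by $(\tau_tx)_s=x_{t+s}$. Call a measurable functional $G:\mathcal C\to[0,\infty)$ \emph{homogeneous} if $G(cx)=cG(x)$ for all $c>0$. The next lemma is an equivalent form of the shift identity in Lemma~1 of Dieker and Yakir \cite{DY}.

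\begin{lemma}\label{lem}
If $G$ is homogeneous, then $\E G(\tau_tX)=\E G(X)$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Since $\E X_t=1$, the formula $\mathrm{d}\Q=X_t\dd\Prob$ defines a probability measure. If $U$ is a finite linear combination of values of $Z$, then $U+Z_t$ is Gaussian under $\Prob$, so
\[
\E^\Q\e^U=\E\,\e^{U+Z_t}=\exp\bigl(\E U+\Cov(U,Z_t)+\tfrac12\Var U\bigr).
\]
Thus, under $\Q$, the process $Z$ is Gaussian with unchanged covariance and with mean
\[
\E^\Q Z_s=-|s|^\alpha+2\Cov(B_s,B_t)=|t|^\alpha-|s-t|^\alpha.
\]
The process $s\mapsto Z_{t+s}-Z_t$ therefore has $\Q$-mean $-|s|^\alpha$. It has the covariance of $Z$, because $B$ has stationary increments. Hence $\tau_tX/X_t$ has the same law under $\Q$ as $X$ has under $\Prob$, and homogeneity gives
\[
\E G(\tau_tX)=\E\bigl[X_t\,G(\tau_tX/X_t)\bigr]=\E^\Q G(\tau_tX/X_t)=\E G(X).\qedhere
\]
\end{proof}

The first application finds the growth rate of $h$ from its increments. The point is to lengthen the time window at its left end.

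\begin{proposition}\label{prop:limit}
For every $\eta>0$,
\[
\lim_{T\to\infty}\frac{h(T)}T=\frac1\eta\,\E[R_0-R_\eta]<\infty.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem}, with $G(x)=\sup_{[0,T]}x$, gives $h(T)=\E\sup_{[\eta,T+\eta]}X$. By \eqref{eq:finite} we may subtract:
\[
h(T+\eta)-h(T)=\E\Bigl[\sup_{[0,T+\eta]}X-\sup_{[\eta,T+\eta]}X\Bigr].
\]
The variable in brackets tends to $R_0-R_\eta$ as $T\to\infty$, and it lies between $0$ and the integrable variable $\sup_{[0,\eta]}X$. By dominated convergence,
\[
h(T+\eta)-h(T)\to\E[R_0-R_\eta]<\infty.
\]
Averaging over $T=0,\eta,\dots,(n-1)\eta$ shows that $h(n\eta)/n$ has the same limit. The claim follows because $h$ is nondecreasing.
\end{proof}

The second application is an exact computation.

\begin{proposition}\label{prop:ratio}
For every $\eta>0$,
\[
\E[R_0-R_\eta]=\eta\,\E[M/S].
\]
\end{proposition}

\begin{proof}
Fix $t\in\R$ and consider the homogeneous functional
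\[
G(x)=\Bigl(\sup_{s\ge0}x_s-\sup_{s\ge\eta}x_s\Bigr)\frac{x_{-t}}{\int_\R x_s\dd s}.
\]
Shifts do not change the integral, and $(\tau_tX)_{-t}=X_0=1$. Lemma~\ref{lem} therefore reads
\begin{equation}\label{eq:key}
\E\Bigl[(R_0-R_\eta)\frac{X_{-t}}S\Bigr]=\E\Bigl[\frac{R_t-R_{t+\eta}}S\Bigr].
\end{equation}
Integrate over $t\in\R$, using Tonelli's theorem on both sides. The left side becomes $\E[R_0-R_\eta]$, because $\int_\R X_{-t}\dd t=S$. The right side becomes $\eta\,\E[M/S]$, because the integral telescopes on every path: as $L\to\infty$,
\[
\int_{-L}^{L}(R_t-R_{t+\eta})\dd t
=\int_{-L}^{-L+\eta}R_t\dd t-\int_{L}^{L+\eta}R_t\dd t\to\eta M-0.\qedhere
\]
\end{proof}

Propositions~\ref{prop:limit} and~\ref{prop:ratio}, with $\eta=1$, show that the limit in \eqref{eq:def} exists, is finite and equals $\E[M/S]$. It is positive because $M/S>0$. This proves Theorem~\ref{thm}.

\medskip
The rest of this section is commentary. In the earlier proofs, the normalizing integral is introduced first and the limit in $T$ is taken afterwards. In \cite{DY,DEH}, that integral runs over a window depending on $T$, which is why uniform integrability is needed. The route of \cite{DH20} is the shortest earlier one we know. Stripped of max-stable processes, it amounts to the identity
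\[
h(T)=\E\biggl[\frac1S\int_\R\,\sup_{[t,t+T]}X\dd t\biggr].
\]
One must then find the asymptotics of the inner integral, by truncating the path, and control the expected remainder uniformly in $T$. Here the order is reversed. The limit is taken before any denominator appears, so the dominating variable is immediate. The normalization is then applied to a difference, whose time integral is known exactly.

Note that $\E[R_0-R_\eta]$ cannot be split into two expectations. Indeed, $\E R_\eta=\E R_0\ge h(T)$ for all $T$, so both are infinite.

The same argument also gives Proposition~2 of Dieker and Yakir \cite{DY}, in which a sum takes the place of the integral.

\begin{proposition}\label{prop:sum}
For $\eta>0$, let $S^\eta=\eta\sum_{k\in\Z}X_{k\eta}$. Then $\mathcal H_\alpha=\E[M/S^\eta]$.
\end{proposition}

\begin{proof}
By \eqref{eq:decay}, $S^\eta$ is almost surely finite. Replace the integral in the last functional $G$ by $\eta\sum_kx_{k\eta}$, with the convention $1/\infty=0$. This sum is unchanged by $\tau_t$ for $t\in\eta\Z$, so for such $t$ we obtain \eqref{eq:key} with $S^\eta$ in place of $S$. Sum over $t\in\eta\Z$. Since $\sum_k(R_{k\eta}-R_{(k+1)\eta})=M$, the result is $\eta^{-1}\E[R_0-R_\eta]=\E[M/S^\eta]$. Now apply Proposition~\ref{prop:limit}.
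\end{proof}

\appendix
\section{Proofs of the standard facts}\label{app}

\begin{proof}[Proof of \eqref{eq:finite}]
Fernique's theorem \cite{Fer} states that the supremum norm $N$ of a centered Gaussian process with continuous paths on a compact interval satisfies $\E\,\e^{\varepsilon N^2}<\infty$ for some $\varepsilon>0$. Taking $N=\sup_{[0,T]}|B|$, we get $h(T)\le\E\,\e^{\sqrt2N}<\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:decay}]
We use the classical time inversion $\widetilde B_t=|t|^\alpha B_{1/t}$. For $s,t\ne0$,
\[
\Cov(\widetilde B_s,\widetilde B_t)
=\frac{|st|^\alpha}2\Bigl(\frac1{|s|^\alpha}+\frac1{|t|^\alpha}-\frac{|t-s|^\alpha}{|st|^\alpha}\Bigr)=\Cov(B_s,B_t).
\]
So $\widetilde B$ and $B$ have the same law as continuous processes on $\R\setminus\{0\}$. Since $B_t\to0$ almost surely as $t\to0$, the same holds for $\widetilde B$. Hence $B_t/|t|^\alpha=\widetilde B_{1/t}\to0$ almost surely as $|t|\to\infty$, which is \eqref{eq:decay}.
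\end{proof}

\end{document}
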